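# Finite Szlenk index, subspaces of Hilbert generated spaces, and uniformly weakly null generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grelier and Raja characterized subspaces of Hilbert generated spaces by countable covers of the unit ball by sets that are almost super weakly compact. We show that super weak compactness can be replaced by finiteness of a Szlenk index, provided the space is Plichko, which their hypothesis implies. The same method shows that every super weakly compactly generated space has a uniformly weakly null Markushevich basis. This solves the problem left open in their paper. We give quantitative bounds and prove that their exponents are optimal at every density $\aleph_m$. One of the examples, of density $\aleph_2$, is smooth of order two along a bounded linearly dense set but is not Hilbert generated.

## 1. Introduction

### Notation

Banach spaces are real. A space $X$ is *generated* by $Y$ if some bounded operator $Y\to X$ has dense range. A compact space is *uniform Eberlein* if it is homeomorphic to a weakly compact subset of a Hilbert space.

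Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For bounded $A\subset X$ put
$$\gamma(A)=\inf\{\varepsilon>0:\overline A^{w^*}\subset X+\varepsilon B_{X^{**}}\},\qquad \Gamma(A)=\gamma(A^{\mathcal U}),$$
the latter computed in the ultrapower $X^{\mathcal U}$. The space $X$ is *super WCG* if it has a linearly dense weakly compact subset $A$ with $\Gamma(A)=0$. For $E\subset X$ put
$$n_E(\varepsilon)=\sup_{x^*\in B_{X^*}}|\{e\in E:|x^*(e)|>\varepsilon\}|.$$
The set $E$ is *uniformly weakly null* if $n_E(\varepsilon)$ is finite for every $\varepsilon>0$.

Let $F$ be a topological space with a pseudometric $d$, not necessarily continuous. Define the closed subset
$$s_\varepsilon F=\{x\in F:\operatorname{diam}_d U>\varepsilon\text{ for every neighbourhood $U$ of $x$ in }F\}.$$
Let $\operatorname{Sz}(F,d,\varepsilon)$ be the least integer $n\ge1$ with $s_\varepsilon^nF=\emptyset$, or $\infty$ if there is none. This index is nondecreasing in $F$ and $d$, and nonincreasing in $\varepsilon$.

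For bounded $A\subset X$, let $d_A(x^*,y^*)=\sup_{a\in A}|(x^*-y^*)(a)|$ and
$$\operatorname{Sz}(A,\varepsilon)=\operatorname{Sz}\big((B_{X^*},w^*),d_A,\varepsilon\big),\qquad \zeta(A)=\inf\{\varepsilon>0:\operatorname{Sz}(A,\varepsilon)<\infty\}.$$
Thus $\zeta(B_X)=0$ means that the usual Szlenk index of $X$ is at most $\omega$.

A set $E\subset X$ *countably supports* $x^*$ if $x^*(e)\ne0$ for at most countably many $e\in E$. The space $X$ is *Plichko* if, for some linearly dense $E$, the functionals countably supported by $E$ form a norming subspace of $X^*$. Subspaces of weakly compactly generated (WCG) spaces are Plichko. In fact, they have a linearly dense set that countably supports every functional [HMVZ, Chapter 5].

Let $\Sigma(I)$ be the set of countably supported points of $[-1,1]^I$. A compact space is *Valdivia* if it has a copy $K\subset[-1,1]^I$ in which $K\cap\Sigma(I)$ is dense.

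### Previous results

The following are known to be equivalent.

- $X$ is a subspace of a Hilbert generated space.
- $(B_{X^*},w^*)$ is uniform Eberlein [BRW].
- $X$ has an equivalent uniformly Gâteaux smooth norm [FGZ].
- For every $\varepsilon>0$, $B_X$ is a countable union of sets with $\Gamma<\varepsilon$. This is the main theorem of Grelier and Raja [GR, Theorem 1.2].

There is also a characterization by $\sigma$-finite dual *dentability* indices, which use slices rather than arbitrary weak\* open sets [FMZ09]. With $\gamma$ in place of $\Gamma$, the last condition characterizes subspaces of WCG spaces [FMZ04].

Grelier and Raja ask whether every super WCG space is generated by a uniformly weakly null set [GR, Problem 6.7]. This was known at density $\aleph_1$, by [FGHZ, Theorem 4] and [R]. At that density, asymptotic conditions for $\ell_p$-generation appear in [FGoZ]. Recently Fang, Zhang, Xu and Liu [FZXL] removed the density restriction from a different result of [FGHZ]: a space with modulus of smoothness of power type $p\in(1,2]$ is generated by some $\ell_p(J)$.

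### New results

**Theorem A.** *For a Banach space $X$ the following are equivalent.*

1. *$X$ is a subspace of a Hilbert generated space.*
2. *For every $\varepsilon>0$, $B_X$ is a countable union of sets $A$ with $\Gamma(A)<\varepsilon$.*
3. *For every $\varepsilon>0$, $B_X$ is a countable union of sets $A$ with $\max\{\gamma(A),\zeta(A)\}<\varepsilon$.*
4. *$X$ is Plichko and has a linearly dense subset which, for every $\varepsilon>0$, is a countable union of bounded sets $A$ with $\zeta(A)<\varepsilon$.*

The equivalence (1)⇔(2) is the Grelier–Raja theorem. The improvement is that (3), and even (4), suffices. We show that $\max\{\gamma,\zeta\}\le4\Gamma$. No reverse estimate holds: the unit ball of $(\bigoplus_n\ell_1^n)_{\ell_2}$ has $\gamma=\zeta=0$ and $\Gamma=1$.

**Theorem B.** *For a Banach space $X$ of any density the following are equivalent.*

1. *$X$ is super WCG.*
2. *$X$ is Plichko and has a linearly dense set $A\subset B_X$ with $\zeta(A)=0$.*
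3. *$X$ has a Markushevich basis whose vectors form a uniformly weakly null set $E$.*

*Given $A$ as in (2), one can take $E$ inside the closed absolutely convex hull of $A$, with either of the following bounds.*

- *(a) For any prescribed $h:(0,\infty)\to\mathbb N$ with $h(\varepsilon)\to\infty$ as $\varepsilon\to0$, one has $n_E(\varepsilon)\le(1+\operatorname{Sz}(A,\varepsilon))^{h(\varepsilon)}$.*
- *(b) If $\operatorname{dens}X\le\aleph_m$, $1\le m<\omega$, and $\operatorname{Sz}(A,\varepsilon)=O(\varepsilon^{-q})$ with $q>0$, then $n_E(\varepsilon)=O(\varepsilon^{-qm})$.*

This answers [GR, Problem 6.7] affirmatively. It also shows that every Plichko space of Szlenk index at most $\omega$ is super WCG.

**Theorem C.** *A compact space $K$ is uniform Eberlein if and only if it is Valdivia and carries a lower semicontinuous metric $d$ with $\operatorname{Sz}(K,d,\varepsilon)<\infty$ for all $\varepsilon>0$.*

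This is a uniform counterpart of the theorem that Corson Radon–Nikodým compacta are Eberlein [OSV, St]. For the discrete metric it recovers the fact that scattered Eberlein compacta of finite height are uniform Eberlein [BM].

**Theorem D.** *For each $m\in\{1,2,\dots\}\cup\{\omega\}$ there are a super WCG space $X_m$ of density $\aleph_m$ and a linearly dense set $A_m\subset B_{X_m}$ such that*
$$\|x+ta\|^2+\|x-ta\|^2\le2\|x\|^2+2t^2\qquad(x\in X_m,\ a\in A_m,\ t\in\mathbb R)\tag{1.1}$$
*and $\operatorname{Sz}(A_m,\varepsilon)\le1+4\varepsilon^{-2}$. However, no linearly dense $E\subset X_m$ satisfies $n_E(\varepsilon)=O(\varepsilon^{-r})$ with $r<2m$. For $m=\omega$, this is so for every real $r$.*

*In particular, $X_2$ is not Hilbert generated, and $X_\omega$ is not generated by any $\ell_p(J)$ with $1<p<\infty$.*

So the exponent in B(b) is optimal, already for $q=2$, and $h$ in B(a) cannot be replaced by a constant. Moreover, smoothness of order two along a bounded linearly dense set does not imply Hilbert generation beyond density $\aleph_1$; compare [FGHZ] and [FMZ06, Theorem 24]. This contrasts with the result of [FZXL] for smoothness in all directions.

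## 2. A partition theorem

For $H,J\subset I$ and $x,y\in[-1,1]^I$, put $d_H(x,y)=\sup_{i\in H}|x(i)-y(i)|$ and $r_Jx=x\mathbf 1_J$.

**Theorem 2.1.** *Let $K\subset[-1,1]^I$ be compact, with $K\cap\Sigma(I)$ dense in $K$. Let $H\subset I$ and $N(\varepsilon)=\operatorname{Sz}(K,d_H,\varepsilon)$. There is a partition $H=\bigcup_{k\ge1}H_k$, with empty pieces allowed, such that*
$$|\{i\in H_k:|x(i)|>\varepsilon\}|\le N(\varepsilon)^k$$
*for all $k$, all $x\in K$ and all $\varepsilon>0$ with $N(\varepsilon)<\infty$. If $|H|\le\aleph_m$ with $m<\omega$, the left side is also at most $N(\varepsilon)^m$.*

The partition does not depend on $\varepsilon$. The proof combines a closing-off argument in the tradition of [AL, OSV] with the index shift used in the Milner–Rado paradox [MR].

### Admissible sets

A *cylinder over $J$* is a set $\{x:a_i<x(i)<b_i\text{ for }i\in S\}$, where $S\subset J$ is finite and the $a_i,b_i$ are rational.

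Fix $H\subset I$ and a countable family $\mathcal F$ of relatively closed subsets of $\Sigma(I)$. For each $F\in\mathcal F$ and each cylinder $V$ meeting $F$, choose a nonempty countable set $W(F,V)\subset F\cap V$ with the same $d_H$-diameter as $F\cap V$. Call $J\subset I$ *admissible* if all points of $W(F,V)$ are supported in $J$ whenever $F\in\mathcal F$ and $V$ is a cylinder over $J$ meeting $F$.

The union of a nonempty chain of admissible sets is admissible. Closing off in countably many steps shows that every $J$ lies in an admissible set of cardinality at most $|J|+\aleph_0$.

Consequently, every $G\subset I$ of uncountable cardinality $\kappa$ is covered by an increasing chain $(J_\alpha)_{\alpha<\kappa}$ of admissible sets, continuous at limit ordinals, with $|J_\alpha|\le|\alpha|+\aleph_0<\kappa$. We call $J_0$ and the sets $J_{\alpha+1}\setminus J_\alpha$ the *blocks* of the chain. They are disjoint and cover $G$.

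**Lemma 2.2.** *Let $J$ be admissible, $F\in\mathcal F$ and $x\in F$. Then $r_Jx\in F$. If $d_H(x,r_Jx)>\varepsilon$, then $r_Jx\in s_\varepsilon F$.*

*Proof.* A basic neighbourhood of $r_Jx$ has the form $U=V\cap V'$, where $V$ is a cylinder over $J$ and $V'$ is a cylinder over $I\setminus J$. Then $x\in V$, and $V'$ contains every point supported in $J$. Hence
$$\emptyset\ne W(F,V)\subset F\cap U.$$
Since $F$ is closed in $\Sigma(I)$, it follows that $r_Jx\in F$. Both $x$ and $r_Jx$ therefore lie in $F\cap V$, so
$$\operatorname{diam}(F\cap U)\ge\operatorname{diam}W(F,V)=\operatorname{diam}(F\cap V)\ge d_H(x,r_Jx).\qquad\square$$

### Proof of Theorem 2.1

Let $F=K\cap\Sigma(I)$. It suffices to prove the bounds for $x\in F$ and rational $\varepsilon$. Indeed, a violation involves finitely many strict inequalities. These persist for a nearby point of $F$ and a slightly larger rational $\varepsilon$, and $N$ is nonincreasing.

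Take admissibility with respect to
$$\mathcal F=\{s_\varepsilon^jF:j\ge0,\ \varepsilon\in\mathbb Q,\ \varepsilon>0\}.$$

**Claim.** *For any chain as above, any $x\in F$ and any rational $\varepsilon>0$ with $N(\varepsilon)<\infty$, the set $\{i\in H:|x(i)|>\varepsilon\}$ meets at most $N(\varepsilon)$ blocks.*

Suppose it contains points $i_j\in J_{\alpha_j+1}\setminus J_{\alpha_j}$, where $\alpha_1>\dots>\alpha_l$. Put $y_0=x$ and $y_j=r_{J_{\alpha_j}}x$. Then
$$y_j=r_{J_{\alpha_j}}y_{j-1},\qquad y_{j-1}(i_j)=x(i_j),\qquad y_j(i_j)=0.$$
Thus $d_H(y_{j-1},y_j)>\varepsilon$, and Lemma 2.2 gives successively $y_j\in s_\varepsilon^jF$. Hence $l\le N(\varepsilon)-1$. Allowing for the block $J_0$ proves the claim.

We now prove, by induction on $|G|$, that every $G\subset H$ has a partition $(G_k)_{k\ge1}$ satisfying the bound $N(\varepsilon)^k$, and also the bound $N(\varepsilon)^m$ if $|G|\le\aleph_m$.

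If $G$ is countable, use pieces with at most one element.

If $G$ is uncountable, cover it by a chain as above. For each block $B$, the set $G\cap B$ has smaller cardinality, so it has a suitable partition $(G^B_k)_k$. Put
$$G_1=\emptyset,\qquad G_{k+1}=\bigcup_BG_k^B.$$
For given $x$ and $\varepsilon$, at most $N(\varepsilon)$ blocks contribute to the count in $G_{k+1}$, and each contributes at most $N(\varepsilon)^k$. If $|G|\le\aleph_m$, the blocks have size at most $\aleph_{m-1}$, so each also contributes at most $N(\varepsilon)^{m-1}$. This completes the induction. $\square$

In the next two corollaries, $K$ is as in Theorem 2.1.

**Corollary 2.3.** *Suppose that, for every $\varepsilon>0$, $I$ is a countable union of sets $H$ with $\operatorname{Sz}(K,d_H,\varepsilon)<\infty$. Then $K$ is uniform Eberlein.*

*Proof.* By Theorem 2.1, for each $l\ge1$ there are a cover $I=\bigcup_{n\ge1}I_{l,n}$ and integers $b_{l,n}\ge1$ such that
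$$|\{i\in I_{l,n}:|x(i)|>1/l\}|\le b_{l,n}\qquad(x\in K).$$
We finish with the classical embedding (cf. [AF]). Let $\varphi_l(t)=\operatorname{sgn}(t)(|t|-1/l)^+$. The map
$$x\longmapsto\big(2^{-l-n}b_{l,n}^{-1/2}\varphi_l(x(i))\big)_{l,n\ge1,\ i\in I_{l,n}}$$
is injective and coordinatewise continuous. It takes values in the unit ball of a Hilbert space, so it is a homeomorphism onto a weakly compact set. $\square$

**Corollary 2.4.** *Suppose $N(\varepsilon)=\operatorname{Sz}(K,d_I,\varepsilon)$ is always finite, and let $h$ be as in Theorem B. There are weights $t_i\in(0,1]$ with*
$$\sup_{x\in K}|\{i:t_i|x(i)|>\varepsilon\}|\le(1+N(\varepsilon))^{h(\varepsilon)}\qquad(\varepsilon>0).$$
*If $|I|\le\aleph_m$, $1\le m<\omega$, and $N(\varepsilon)=O(\varepsilon^{-q})$ with $q>0$, there are weights for which the left side is $O(\varepsilon^{-qm})$.*

*Proof.* Apply Theorem 2.1 with $H=I$. Choose $u_k\in(0,1]$ such that $h(\varepsilon)\ge k$ whenever $\varepsilon<u_k$, and give $H_k$ the weight $u_k$. Only the pieces with $k\le h(\varepsilon)$ contribute, and
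$$\sum_{k=1}^{h(\varepsilon)}N(\varepsilon)^k\le(1+N(\varepsilon))^{h(\varepsilon)}.$$
For the second assertion give $H_k$ the weight $2^{-k}$. The count is then at most $\sum_{k:\,2^k\varepsilon<1}N(2^k\varepsilon)^m=O(\varepsilon^{-qm})$. $\square$

## 3. The quantity $\zeta$

Clearly $\zeta$ is monotone, $\zeta(\lambda A)=|\lambda|\zeta(A)$, and $\zeta(B_X)\le2$.

**Lemma 3.1.** *For bounded $A,B\subset X$ we have $\zeta(A+B)\le\zeta(A)+\zeta(B)$. If a linearly dense set is, for every $\varepsilon>0$, a countable union of bounded sets with $\zeta<\varepsilon$, then so is $X$.*

*Proof.* Take $\varepsilon>\zeta(A)$ and $\delta>\zeta(B)$. Let $F_j$ be the successive $\varepsilon$-derivatives of $B_{X^*}$ for $d_A$, and $G_l$ its successive $\delta$-derivatives for $d_B$. Put $L_n=\bigcup_{j+l=n}F_j\cap G_l$. Then $L_0=B_{X^*}$, and $L_n$ is empty for large $n$.

Let $x^*\in L_n\setminus L_{n+1}$, say $x^*\in F_j\cap G_l$ with $j+l=n$. Then $x^*\notin F_{j+1}\cup G_{l+1}$. Choose a neighbourhood $U$ of $x^*$ missing these two closed sets, with
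$$\operatorname{diam}_{d_A}(U\cap F_j)\le\varepsilon,\qquad \operatorname{diam}_{d_B}(U\cap G_l)\le\delta.$$
We have $U\cap L_n\subset F_j\cap G_l$, so $U\cap L_n$ has $d_{A+B}$-diameter at most $\varepsilon+\delta$. Thus $s_{\varepsilon+\delta}L_n\subset L_{n+1}$ for $d_{A+B}$. This proves the inequality.

Now let $A$ be the given linearly dense set, and fix $\varepsilon>0$. The countably many sets $\sum_{j=1}^r\lambda_jA+\frac\varepsilon4B_X$, with rational $\lambda_j$, cover $X$. For each tuple $(\lambda_j)$, cover $A$ by bounded sets $A_n$ with $\zeta(A_n)<\varepsilon/(2+2\sum|\lambda_j|)$. Each set $\sum_j\lambda_jA_{n_j}+\frac\varepsilon4B_X$ then has $\zeta<\varepsilon$. $\square$

**Lemma 3.2.** *For bounded $A\subset X$, we have $\gamma(A)\le2\Gamma(A)$ and $\zeta(A)\le4\Gamma(A)$.*

*Proof.* Let $Z=X^{\mathcal U}\supset X$ and $\eta>\Gamma(A)$. If $x^{**}\in\overline A^{w^*}\subset X^{\perp\perp}$, there is $z\in Z$ with $\|x^{**}-z\|\le\eta$. Testing against $X^\perp$ gives $\operatorname{dist}(z,X)\le\eta$. Hence $\operatorname{dist}(x^{**},X)\le2\eta$, which proves the first inequality.

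For the second, suppose that $F_n=s_\varepsilon^nB_{X^*}$, computed for $d_A$, is nonempty for every $n$. We must show $\varepsilon\le4\eta$.

If a weak\* open set $U$ meets $F_n$, then there are $a_s\in A$ for $s\in\{0,1\}^{<n}$, and $x_\sigma^*\in U\cap B_{X^*}$ for $\sigma\in\{0,1\}^n$, such that
$$x_\tau^*(a_s)-x_\sigma^*(a_s)>\varepsilon\quad\text{whenever $\sigma$ extends $s0$ and $\tau$ extends $s1$}.$$
This is trivial for $n=0$. For $n\ge1$, choose $u,v\in U\cap F_{n-1}$, $a\in A$ and $r\in\mathbb R$ with $u(a)<r<r+\varepsilon<v(a)$. Put $a_\emptyset=a$ and apply induction to $U\cap\{x^*:x^*(a)<r\}$ and $U\cap\{x^*:x^*(a)>r+\varepsilon\}$.

Take the ultraproduct of these trees over $n$. This gives a countable set $C\subset A^{\mathcal U}$, indexed by the finite binary sequences, and functionals $z_\sigma\in B_{Z^*}$, $\sigma\in\{0,1\}^{\mathbb N}$, with
$$d_C(z_\sigma,z_\tau)\ge\varepsilon\qquad(\sigma\ne\tau).\tag{3.1}$$

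We now use a quantitative form of the fact that weakly compact sets are Asplund sets (cf. [FMZ07]). Let $L$ be the weak\* closure of $C$ in $Z^{**}$, so that $L\subset Z+\eta B_{Z^{**}}$. Choose a countable $D\subset B_{Z^*}$ that is dense for pointwise convergence on $C$ and closed under rational convex combinations.

Given $z\in B_{Z^*}$, take $z_n\in D$ converging to $z$ pointwise on $C$. Every weak\* cluster point of $(z_n)$ agrees with $z$ on $C$, hence on $L$. Each $c\in L$ is within $\eta$ of a vector in $Z$. Passing to weak\* convergent subnets therefore gives $\limsup_n|c(z_n-z)|\le2\eta$.

Thus the functions $c\mapsto(|c(z_n-z)|-2\eta)^+$ form a bounded pointwise null sequence in the space of continuous functions on $L$. This sequence is weakly null. By Mazur's theorem it has convex combinations of arbitrarily small norm, so $d_C(z,D)\le2\eta$.

Since $D$ is countable, for any $\delta>0$ two distinct $z_\sigma$ lie within $2\eta+\delta$ of the same point of $D$. By (3.1), $\varepsilon\le4\eta$. $\square$

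**Lemma 3.3.** *If $A\subset X$ satisfies the inequality (1.1), then $\operatorname{Sz}(A,\varepsilon)\le1+4\varepsilon^{-2}$.*

*Proof.* Recall that $\|u\|^2=\sup_y(2u(y)-\|y\|^2)$ for $u\in X^*$. Testing $u$ at $x+ta$ and $v$ at $x-ta$ gives
$$\tfrac12(\|u\|^2+\|v\|^2)\ge(u+v)(x)-\|x\|^2+t(u-v)(a)-t^2.$$
Taking suprema over $x,t,a$, we get
$$\tfrac12(\|u\|^2+\|v\|^2)\ge\|\tfrac12(u+v)\|^2+\tfrac14d_A(u,v)^2.$$
If $z\in s_\varepsilon\{u:\|u\|^2\le\rho\}$, then every convex weak\* neighbourhood of $z$ contains a midpoint of squared norm at most $\rho-\varepsilon^2/4$. Hence $\|z\|^2\le\rho-\varepsilon^2/4$. Iterate, starting from $\rho=1$. $\square$

## 4. Proofs of Theorems A and C

**Proof of Theorem A.** The implication (1)⇒(2) is the easy direction of [GR, Theorem 1.2]. Lemma 3.2 gives (2)⇒(3). Under (3), $X$ is a subspace of a WCG space by [FMZ04], so it is Plichko and (4) holds.

Assume (4). Let $E$ witness that $X$ is Plichko. After rescaling its elements, we may assume $E\subset B_X$. The map $x^*\mapsto(x^*(e))_{e\in E}$ identifies $(B_{X^*},w^*)$ with a compact subset of $[-1,1]^E$.

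Let $K$ be the closure of $B_{X^*}\cap\Sigma(E)$. The countably supported functionals form a norming subspace, so Hahn–Banach gives $K\supset cB_{X^*}$ for some $c>0$.

By Lemma 3.1, for each $\varepsilon>0$ the set $E$ is a countable union of sets $H$ with $\zeta(H)<\varepsilon$. For these sets,
$$\operatorname{Sz}(K,d_H,\varepsilon)\le\operatorname{Sz}(H,\varepsilon)<\infty.$$
By Corollary 2.3, $K$ is uniform Eberlein. So is its closed subset $cB_{X^*}$, and (1) follows from [BRW]. $\square$

**Remark.** Known examples show that in (4) one can neither omit "Plichko" nor replace finite indices by countable ordinal indices. For scattered compact $K$, the Szlenk index of $C(K)$ is at most $\omega$ if $K$ has finite height, and is countable if $K$ has countable height [L].

- A Mrówka compact $K$ has height three and is separable and nonmetrizable. Thus $\zeta(B_{C(K)})=0$, although $C(K)$ is not a subspace of a WCG space.
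- The Benyamini–Starbird compact [BS] is Eberlein, of countable height, and not uniform Eberlein. Its space of continuous functions is WCG, has countable Szlenk index, and fails (1).

**Proof of Theorem C.** A weakly compact subset of $B_{\ell_2(I)}$ lies in $\Sigma(I)$. The norm metric is weakly lower semicontinuous, and its indices are finite by Lemma 3.3 and the parallelogram law.

Conversely, let $K\subset[-1,1]^I$ with $K\cap\Sigma(I)$ dense, and let $d$ be as in the statement. Fix $\varepsilon>0$ and put
$$H_n=\{i\in I:\ |x(i)-y(i)|\le\varepsilon\text{ whenever }x,y\in K,\ d(x,y)\le1/n\}.$$
For each $i$, lower semicontinuity shows that $d$ is bounded away from zero on the compact set $\{(x,y)\in K^2:|x(i)-y(i)|\ge\varepsilon\}$. Hence $I=\bigcup_nH_n$. Also
$$\operatorname{Sz}(K,d_{H_n},\varepsilon)\le\operatorname{Sz}(K,d,1/n)<\infty.$$
Corollary 2.3 applies. $\square$

## 5. Proof of Theorem B

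We need a version of the standard Amir–Lindenstrauss construction.

**Lemma 5.1.** *Suppose a linearly dense set $G\subset B_X$ countably supports every functional. Let $C\subset X$ be bounded, closed, absolutely convex and linearly dense. Then $X$ has a Markushevich basis whose vectors lie in $C$ and countably support every functional.*

*Proof.* We use induction on $|G|$. If $G$ is countable, Markushevich's theorem gives a countable Markushevich basis in $\operatorname{span}C=\bigcup_nnC$. Rescale its vectors into $C$.

Suppose $G$ is uncountable. View $B_{X^*}$ and the sets $B_{X^*}\cap n^{-1}C^\circ$, $n\in\mathbb N$, as compact subsets of $\Sigma(G)$. Take admissibility with respect to this family, with $H=I=G$.

For admissible $J$, Lemma 2.2 shows that $r_J$ preserves all these sets. Since it preserves $B_{X^*}$, there is a contractive projection $P_J$ on $X$ that fixes $J$ and annihilates $G\setminus J$. Its adjoint preserves $C^\circ$, so $P_JC\subset C$ by the bipolar theorem.

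Cover $G$ by a chain $(J_\alpha)$ as in Section 2. Each block $B$ has a projection $Q_B$ onto $X_B=\overline{\operatorname{span}}\,B$, namely $P_{J_0}$ or $P_{J_{\alpha+1}}-P_{J_\alpha}$. Since $Q_BC\subset2C$, the set $C\cap X_B$ is linearly dense in $X_B$. By induction, $X_B$ has a basis of the required kind in $C\cap X_B$.

Take the union of these bases, composing their coordinate functionals with the corresponding $Q_B$. This is a biorthogonal system with linearly dense vectors. The map $\alpha\mapsto P_{J_\alpha}x$ is norm continuous and converges to $x$, as one checks first for $x\in\operatorname{span}G$. Hence, if all $Q_Bx$ vanish, transfinite induction gives $x=0$. The system is therefore total.

Finally, each functional vanishes on all but countably many $X_B$. So it is countably supported by the new basis. $\square$

**Proof of Theorem B.** WCG spaces are Plichko, so (1)⇒(2) follows from Lemma 3.2. A uniformly weakly null set together with $0$ is weakly compact and has $\Gamma=0$ [GR, Theorem 2.2]. This gives (3)⇒(1).

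Assume (2). By Theorem A, $X$ is a subspace of a WCG space. We may thus apply Lemma 5.1 with $C$ the closed absolutely convex hull of $A$. Let $(x_i)_{i\in I}\subset C$ be the resulting basis vectors; note that $|I|\le\operatorname{dens}X$.

Evaluation on the $x_i$ identifies $B_{X^*}$ with a compact set $K\subset\Sigma(I)$. Since $d_I\le d_C=d_A$,
$$\operatorname{Sz}(K,d_I,\varepsilon)\le\operatorname{Sz}(A,\varepsilon)<\infty\qquad(\varepsilon>0).$$
Take the weights from Corollary 2.4 and put $E=\{t_ix_i:i\in I\}$. Dividing the coordinate functionals by the $t_i$ gives a Markushevich basis with vectors $E$. The two choices of weights give (a) and (b). $\square$

The same argument removes both the convexity and the density assumption from [GR, Theorem 6.8].

**Corollary 5.2.** *Let $K\subset B_X$ be weakly compact, with $\operatorname{Sz}((K,w),\|\cdot\|,\varepsilon)<\infty$ for all $\varepsilon>0$. Then there is an injective bounded operator $T:\overline{\operatorname{span}}\,K\to c_0(I)$ such that*
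$$\sup_{x\in K}|\{i:|Tx(i)|>\varepsilon\}|<\infty\qquad(\varepsilon>0).$$
*This applies to every super weakly compact subset of $B_X$.*

*Proof.* By [AL] there is an injective contraction $S:\overline{\operatorname{span}}\,K\to c_0(I)$. It is a weak-to-pointwise homeomorphism on $K$, so $S(K)$ has finite indices for $d_I$. Compose $S$ with the diagonal operator given by Corollary 2.4.

Super weakly compact sets are finitely dentable [LR, Corollary 2.4]. Since slices are relatively weakly open, they satisfy the hypothesis. $\square$

## 6. Proof of Theorem D

Fix $1\le m<\omega$ and let $I=\omega_1\times\dots\times\omega_m$. Write $i(j)$ for the $j$th coordinate of $i\in I$. An *$n$-box* is a set $S=S_1\times\dots\times S_m\subset I$ with all $|S_j|\le n$. On $c_{00}(I)$, with unit vectors $e_i$, define
$$p_n(x)=\sup\Big\{\Big|\sum_{i\in S}x(i)\Big|:S\text{ is an $n$-box}\Big\}.$$

### 6.1. A martingale inequality

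A *walk* is a finite sum $M=\sum_t\theta_ta_te_{i_t}$. Here the $\theta_t$ are independent uniform signs, and $a_t\in\mathbb R$ and $i_t\in I$ are *predictable*, that is, functions of $\theta_1,\dots,\theta_{t-1}$. Put $V(M)=\sum_ta_t^2$.

An $n$-box can have $n^m$ points, but it is described by only $mn$ coordinates. We exploit this by a counting argument modelled on the "experts" construction in online learning [BPS].

**Lemma 6.1.** *There is a constant $C_m$ such that, for every walk and every $n\ge1$,*
$$\mathbb E\,p_n(M)^2\le C_m\,n\log(2n)\,\mathbb EV(M).$$

*Proof. Step 1: the case $V(M)\le1$ everywhere.* Let $L=n^{4m}$. Call a time $t$ *heavy* if
$$\sum_{s\le t,\ i_s=i_t}a_s^2>1/L,$$
and *light* otherwise. This property is predictable. Write $M=M'+M''$ for the sums over light and heavy times, respectively.

Let $v_i$ be the sum of $a_t^2$ over the light times with $i_t=i$. Then $v_i\le1/L$ and $\sum_iv_i\le1$. Burkholder's square function inequality [B] gives $\mathbb E|M'(i)|^4\le c\,\mathbb Ev_i^2$, with $c$ absolute. Therefore
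$$\mathbb E\,p_n(M')^4\le n^{4m}\sum_i\mathbb E|M'(i)|^4\le c\,n^{4m}/L=c.\tag{6.1}$$

At most $L$ distinct points occur at heavy times. List them as $g_1,g_2,\dots$, adding each point at its first heavy time.

Let $R=(R_1,\dots,R_m)$ be a deterministic tuple of subsets of $\{1,\dots,L\}$, each of size at most $n$. There are at most $Q=(L+1)^{mn}$ such tuples. Let $M_R$ be the sum of $\theta_ta_t$ over those heavy times $t$ with the following property: for each $j$, there is $l\in R_j$ such that $g_l$ is listed at or before time $t$ and $g_l(j)=i_t(j)$.

This selection of times is predictable. From $\cosh u\le e^{u^2/2}$ and $V(M)\le1$, successive conditioning gives $\mathbb Ee^{\lambda M_R}\le e^{\lambda^2/2}$ for all real $\lambda$. Hence $\mathbb P(\max_RM_R^2>u)\le2Qe^{-u/2}$, and
$$\mathbb E\max_RM_R^2\le2\log(2Q)+2.\tag{6.2}$$

Now fix an outcome and an $n$-box $S$. For each $\xi\in S_j$ that occurs as the $j$th coordinate of a listed point, put into $R_j$ the least $l$ with $g_l(j)=\xi$. For this $R$, a heavy time $t$ is selected exactly when $i_t\in S$. So $\sum_{i\in S}M''(i)=M_R$ at this outcome.

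It follows that $p_n(M'')\le\max_R|M_R|$ everywhere. By (6.1) and (6.2),
$$\mathbb E\,p_n(M)^2\le b^2,\qquad\text{where }b^2=C_m'\,n\log(2n)$$
and $C_m'$ depends only on $m$.

*Step 2: the general case.* Write $V=V(M)$ and $V_t=\sum_{s\le t}a_s^2$, which is predictable. For $k\in\mathbb Z$, let $M_k$ be the part of $M$ over the times with $4^{k-1}<V_t\le4^k$. Put
$$Y_k=p_n(M_k),\qquad Y=\sum_kY_k,\qquad G_k=\{V>4^{k-1}\}.$$
Then $p_n(M)\le Y$, and $Y_k=0$ off $G_k$.

On $G_k$, condition on the signs preceding the first time $t$ with $V_t>4^{k-1}$. These signs determine $Y_j$ for all $j<k$. Moreover, $2^{-k}M_k$ becomes a walk in the remaining signs to which Step 1 applies. Hence
$$\mathbb EY_k^2\le b^24^k\,\mathbb P(G_k),\qquad \mathbb E\Big(Y_k\sum_{j<k}Y_j\Big)\le b\,2^k\,\mathbb E(\mathbf 1_{G_k}Y).$$
We have $\sum_k4^k\mathbf 1_{G_k}\le6V$ and $\sum_k2^k\mathbf 1_{G_k}\le4\sqrt V$. Summing and using Cauchy–Schwarz gives
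$$\mathbb EY^2\le6b^2\,\mathbb EV+8b\,(\mathbb EV)^{1/2}(\mathbb EY^2)^{1/2}.$$
Thus $\mathbb EY^2\le81b^2\,\mathbb EV$. $\square$

### 6.2. The space $X_m$

Put $w_k=2^{-k/2}k^{-2}$ and
$$\|x\|_0=\sum_{k\ge1}w_k\,p_{2^k}(x)\qquad(x\in c_{00}(I)).$$
Since $\sum_kw_k\sqrt{2^k(k+1)}<\infty$, Lemma 6.1 and Minkowski's inequality give a constant $D$ with $\mathbb E\|M\|_0^2\le D\,\mathbb EV(M)$ for all walks.

Following Pisier's renorming method [P], define
$$f(x)=\sup_M\big(\mathbb E\|x+M\|_0^2-2D\,\mathbb EV(M)\big),$$
the supremum being over all walks. The function $f$ is convex, $f(\lambda x)=\lambda^2f(x)$, and $\|x\|_0^2\le f(x)\le2\|x\|_0^2$. So $\|x\|=f(x)^{1/2}$ is an equivalent norm.

Consider walks that start with $\theta_1te_i$ and then follow one of two arbitrary walks, according to the value of $\theta_1$. They give
$$\tfrac12\big(f(x+te_i)+f(x-te_i)\big)\le f(x)+2Dt^2.$$

Let $X_m$ be the completion of $c_{00}(I)$ under $\|\cdot\|$, and let $A_m=\{(2D)^{-1/2}e_i:i\in I\}$. Then (1.1) holds. Taking $x=0$ shows $A_m\subset B_{X_m}$, and Lemma 3.3 gives the Szlenk estimate.

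The coordinate functionals $e_i^*$ are uniformly bounded, so $\operatorname{dens}X_m=\aleph_m$. More generally,
$$\Big\|\sum_{i\in S}e_i^*\Big\|\le1/w_k\qquad\text{for every $2^k$-box }S.\tag{6.3}$$

For finite $F\subset I$ and any choice of signs,
$$\Big\|\sum_{i\in F}\pm e_i\Big\|\le\sqrt2\sum_kw_k\min\{|F|,2^{km}\}=o(|F|).$$
Hence $A_m$ is uniformly weakly null, and $X_m$ is super WCG.

### 6.3. A lower bound for every linearly dense set

We use a classical polarized partition fact.

**Lemma 6.2.** *For every colouring of $\omega_1\times\dots\times\omega_m$ with countably many colours, there is one colour that contains, for every $n$, a box with all sides of size $n$.*

*Proof.* It suffices to show that, for any assignment of positive integers $n_c$ to the colours, some colour $c$ contains a box with all sides of size $n_c$. For $m=1$, some colour class is infinite.

For $m>1$, apply induction to the slice at each $\xi<\omega_m$. This gives a colour $c_\xi$ and a finite box $S_\xi\subset\omega_1\times\dots\times\omega_{m-1}$. There are at most $\aleph_{m-1}$ possible pairs $(c_\xi,S_\xi)$, so one pair $(c,S)$ occurs for infinitely many $\xi$. Use $n_c$ of these $\xi$ as the last side. $\square$

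Let $E\subset X_m$ be linearly dense. For each $i\in I$ choose $y_i\in E$ with $e_i^*(y_i)\ne0$. Each vector of $X_m$ has only countably many nonzero coordinates, so $i\mapsto y_i$ is countable-to-one. We can therefore colour $I$ with countably many colours so that, on each colour class, the $y_i$ are distinct and $|e_i^*(y_i)|$ is bounded away from zero.

By Lemma 6.2 there is $\delta>0$ with the following property. For every $k$ there is a box $S$ with all sides of size $2^k$ such that the $y_i$, $i\in S$, are distinct and satisfy $|e_i^*(y_i)|>\delta$.

Take independent uniform signs $\theta_{j,\xi}$, for $1\le j\le m$ and $\xi\in S_j$, and put
$$z_\theta=2^{-m}w_k\sum_{i\in S}\Big(\prod_{j=1}^m\theta_{j,i(j)}\Big)e_i^*.$$
The signs split $S$ into at most $2^m$ boxes on which the product is constant. So $\|z_\theta\|\le1$ by (6.3).

Fix $i\in S$, and fix all signs except $\theta_{1,i(1)},\dots,\theta_{m,i(m)}$. The average of $z_\theta(y_i)\prod_j\theta_{j,i(j)}$ over these $m$ signs equals $2^{-m}w_ke_i^*(y_i)$. Thus at least one of their $2^m$ choices gives
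$$|z_\theta(y_i)|>\varepsilon_k,\qquad\text{where }\varepsilon_k=2^{-m}\delta w_k.$$
This event therefore has probability at least $2^{-m}$. Summing over $i\in S$ yields
$$n_E(\varepsilon_k)\ge2^{-m}2^{km}\qquad(k\ge1).$$
For $r<2m$, the quantity $\varepsilon_k^r\,n_E(\varepsilon_k)$ is at least a positive constant times $2^{k(m-r/2)}k^{-2r}$, which tends to infinity. So $n_E(\varepsilon)$ is not $O(\varepsilon^{-r})$.

### 6.4. The remaining assertions

Let $X_\omega=(\bigoplus_{m\ge1}X_m)_{\ell_2}$ and $A_\omega=\bigcup_mm^{-1}A_m$. The space has density $\aleph_\omega$. The set $A_\omega$ is linearly dense, uniformly weakly null, and satisfies (1.1).

If $E\subset X_\omega$ is linearly dense, its projection $E_m$ to $X_m$ is linearly dense, and $n_{E_m}\le n_E$. By Section 6.3, $n_E$ has no polynomial bound.

Finally, suppose $T:\ell_p(J)\to X$ has dense range, where $1<p<\infty$. The image $E$ of the unit vector basis is linearly dense and satisfies
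$$n_E(\varepsilon)\le(\|T\|/\varepsilon)^{p/(p-1)}.$$
This is impossible for $X_2$ when $p=2$, and for $X_\omega$ for every such $p$. Theorem D is proved. $\square$
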